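# A short proof of the Liouville integrability of spin Calogero–Moser systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Nie proved that the rational, trigonometric and elliptic spin Calogero–Moser systems of a complex simple Lie algebra are Liouville integrable on generic symplectic leaves. We give a short proof. The main step, functional independence, follows from one conjugation of the Lax operator at one explicit point. We also show that independence holds on a dense open subset of every leaf of maximal dimension.

## 1. Introduction

### Known results

Li and Xu [LX] attached a spin Calogero–Moser system to each dynamical $r$-matrix with spectral parameter in the classification of Etingof and Varchenko [EV]. Extending calculations of Billey, Avan and Babelon [BAB], they proved that the invariants of the Lax operator Poisson commute after reduction. Important cases can also be treated through moduli of Higgs bundles; see, for example, [BN, LOSZ].

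Liouville integrability for the whole class is due to Li and Nie [LN, Theorem 6.10]. Theirs is the only proof I know in this generality. It has three stages.

1. Count the integrals, finding the relations among them separately for each type.
2. Reduce independence to that of the terms of highest degree in the momenta.
3. Put the Jacobian of those terms in block triangular form and compute the block determinants recursively. This uses Kostant's duality between heights and exponents and Steinberg's Jacobian formula.

The terms in stage 2 are the argument-shift polynomials of Mishchenko and Fomenko [MF]. One could therefore shorten stage 3 by quoting their independence theorem, which Kostant proved uniformly in [K2, Theorem 2.11]. That would keep stage 2 and move the main difficulty into a citation.

### What is new

Section 3 replaces all three stages by a direct argument. At one point of phase space we show that a tangent vector of top height $m\geq1$ creates a pole of order exactly $m+1$ in some invariant of the Lax operator. Independence follows at once.

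This argument has no determinants, no induction and no auxiliary polynomial system. It treats the three types together, because it uses only the residue of the Lax operator. It needs neither the relations among the integrals, nor the height–exponent duality, nor the Mishchenko–Fomenko theorem.

Section 3 gives independence on a dense open subset of the whole phase space, which is the statement from which [LN] deduce their theorem. The "generic" orbits of [LN] are, however, all the regular orbits (see their Proposition 2.2.6 and Remark 6.5). Section 4 supplies the additional argument needed to reach each of them, including the regular nilpotent orbit.

Involution is quoted in [LN] from [LX]. Section 5 verifies it directly, so no lemma from either paper is assumed.

Several ingredients are classical. Lemma 1 is the $\mathfrak{sl}_2$ observation behind [K2, Theorem 1.4]. Rescaling by the principal grading is a standard device in the theory of Kostant's slice. Section 4 uses the Grothendieck–Springer construction, and Section 5 is a component form of the calculation in [BAB, LX].

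## 2. The systems and the theorem

### Notation

Let $\mathfrak g$ be a complex simple Lie algebra of rank $N$, with Killing form $(\cdot,\cdot)$ and adjoint group $G$. Fix a Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$, with corresponding subgroups $H\subset B$ and Weyl group $W$. Let $\Delta$ be the root system, $\pi=\{\alpha_1,\dots,\alpha_N\}$ the simple roots, and $\nu=|\Delta^+|$.

Choose root vectors with $(e_\alpha,e_{-\alpha})=1$, and write $\xi=\xi^0+\sum_\alpha\xi_\alpha e_\alpha$ with $\xi^0\in\mathfrak h$. An element or an orbit is *regular* if the orbit has the maximal dimension $2\nu$.

We use Chevalley's theorem and the usual degree formula (see [K1]). Restriction is an isomorphism $\mathbb C[\mathfrak g]^G\to\mathbb C[\mathfrak h]^W$. This ring has homogeneous generators $I_1=\frac12(x,x),I_2,\dots,I_N$, whose degrees $d_k\ge2$ satisfy
$$\sum_k d_k=N+\nu=\dim\mathfrak b. \tag{1}$$

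### Lax operators

The Lax operator and the Hamiltonian are
$$L(z)=p+f_0(z)\,\xi^0+\sum_{\alpha\in\Delta}f_\alpha(z)\,\xi_\alpha e_\alpha,
\qquad
\mathcal H=\oint I_1(L(z))\,\frac{dz}{2\pi i z}.$$
Here $q,p\in\mathfrak h$, $\xi\in\mathfrak g$, and the contour is a small circle about $0$. The coefficients $f_\alpha$ depend on $q$ as follows.

* **Rational.** Let $\Delta'\subset\Delta$ be closed under addition and negation. Then $f_0=1/z$ and $f_\alpha=f_0+\psi_\alpha$, where $\psi_\alpha=1/\alpha(q)$ for $\alpha\in\Delta'$ and $\psi_\alpha=0$ otherwise.
* **Trigonometric.** Let $\Delta'$ consist of the roots in the span of a subset $\pi'\subset\pi$. Then $f_0=\cot z$ and $f_\alpha=f_0+\psi_\alpha$, where $\psi_\alpha=\cot\alpha(q)$ for $\alpha\in\Delta'$ and $\psi_\alpha=\mp i$ for $\alpha\in\Delta^\pm\setminus\Delta'$.
* **Elliptic.** In terms of the Weierstrass functions, $f_0=\zeta(z)$ and $f_\alpha=\dfrac{\sigma(\alpha(q)+z)}{\sigma(\alpha(q))\,\sigma(z)}$.

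These are the systems of [LN, Definition 2.2.3 and §§3–5]. (In the expanded formula [LN, (4.6)], the coefficient $-5/6$ should be $+1/6$ to agree with that definition.)

The variable $q$ ranges over a connected open set $U\subset\mathfrak h$ on which the coefficients are defined. In every case
$$\lim_{z\to0}zf_\alpha(z)=1. \tag{2}$$

### Phase space

The Poisson bracket on $U\times\mathfrak h\times\mathfrak g$ is
$$\{F,K\}=(\nabla_pF,\nabla_qK)-(\nabla_qF,\nabla_pK)+(\xi,[\nabla_\xi F,\nabla_\xi K]).$$
The torus $H$ acts on $\xi$, with moment map $J=-\xi^0$. It acts freely on $\mathcal U=\{\xi:\xi_{-\alpha_i}\ne0\text{ for all }i\}$. Reducing $U\times\mathfrak h\times\mathcal U$ at $J=0$ gives
$$P=U\times\mathfrak h\times S,\qquad S=\{\xi\in\mathfrak h^\perp:\ \xi_{-\alpha_i}=1\text{ for all }i\}.$$
This is the space $TU\times\mathfrak g_{red}$ of [LN].

By Poisson reduction [MR], brackets on $P$ are computed by restricting brackets of $H$-invariant functions. The symplectic leaves are the connected components of the manifolds
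$$\Sigma_{\mathcal O}=U\times\mathfrak h\times(\mathcal O\cap S),$$
where $\mathcal O$ is an adjoint orbit. We have $\dim P=2\nu+N$, and a nonempty $\Sigma_{\mathcal O}$ has dimension $2N+(\dim\mathcal O-2N)=\dim\mathcal O$.

### Integrals

On $P$, define functions $I_{kj}$ by
$$I_k(L(z))=\sum_{j=0}^{d_k}I_{kj}\,u_j(z). \tag{3}$$
In the rational and trigonometric cases, $u_j=f_0^{\,j}$.

In the elliptic case, $u_0=1$, the term $j=1$ is omitted, and $u_j=\frac{(-1)^j}{(j-1)!}\wp^{(j-2)}$ for $j\ge2$. To justify this expansion, note that for each basic period $2\omega$ we have
$$L(z+2\omega)=\operatorname{Ad}(e^{2\zeta(\omega)q})L(z)\quad\text{on }P.$$
So $I_k(L(z))$ is elliptic, with poles only on the lattice and of order at most $d_k$.

In every case
$$\lim_{z\to0}z^ju_j(z)=1. \tag{4}$$
Since $zL(z)\to\xi$, we get $I_{k,d_k}=I_k(\xi)$, which is constant on leaves. Taking the constant Laurent coefficient in (3) for $k=1$ gives $\mathcal H=I_{10}+\lambda I_{12}$. Here $\lambda=-2/3$ in the trigonometric case and $\lambda=0$ otherwise.

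> **Theorem.** For each of these systems and every regular orbit $\mathcal O$, the manifold $\Sigma_{\mathcal O}$ is a single symplectic leaf of dimension $2\nu$. The $\nu$ functions
> $$I_{kj},\qquad 1\le k\le N,\quad 0\le j<d_k,\quad j\ne1, \tag{5}$$
> Poisson commute, and their differentials on $\Sigma_{\mathcal O}$ are independent on a dense open subset. On this leaf $\mathcal H=I_{10}+\mathrm{const}$. Thus the system is Liouville integrable on $\Sigma_{\mathcal O}$.

## 3. Independence

Define $\rho\in\mathfrak h$ by $\alpha_i(\rho)=1$ for all $i$, and put $\epsilon=\sum_i e_{-\alpha_i}\in S$. Let $\mathfrak g_j$ be the $j$-eigenspace of $\operatorname{ad}\rho$, so that $\mathfrak g_0=\mathfrak h$ and $\mathfrak b=\bigoplus_{j\ge0}\mathfrak g_j$. For $z\neq0$, let $D_z\in H$ be the element acting on each $\mathfrak g_j$ by $z^{-j}$.

If $2\rho=\sum c_i[e_{\alpha_i},e_{-\alpha_i}]$, then $(\sum c_ie_{\alpha_i},\,2\rho,\,\epsilon)$ is an $\mathfrak{sl}_2$-triple, and its weights on $\mathfrak g$ are even. By $\mathfrak{sl}_2$ theory, $(\operatorname{ad}\epsilon)^m:\mathfrak g_m\to\mathfrak h$ is injective for $m\ge0$. Also $\dim\ker\operatorname{ad}\epsilon=\dim\mathfrak g_0=N$, so $\epsilon$ is regular.

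**Lemma 1.** *If $m\ge0$ and $0\ne v\in\mathfrak g_m$, then $(dI_k)_{\rho+\epsilon}(v)\ne0$ for some $k$.*

*Proof.* We have $\rho+\epsilon=e^{\operatorname{ad}\epsilon}\rho$. For any invariant polynomial $I$, the form $(dI)_\rho$ vanishes on $[\mathfrak g,\rho]=\mathfrak h^\perp$. Hence
$$(dI)_{\rho+\epsilon}(v)=(dI)_\rho(e^{-\operatorname{ad}\epsilon}v)=(dI)_\rho(h),
\qquad h=\frac{(-\operatorname{ad}\epsilon)^m v}{m!}\in\mathfrak h\setminus\{0\}.$$
The stabilizer of $\rho$ in $W$ is trivial. Take a polynomial on $\mathfrak h$ whose derivative along $h$ at $\rho$ is $1$ and whose differential vanishes at the other points of $W\rho$. Its sum over $W$ extends to an invariant $I$ with $(dI)_\rho(h)=1$. Since $I$ is a polynomial in the $I_k$, the lemma follows. ∎

**Proposition 2.** *For every $q\in U$, the differentials of the functions $I_{kj}$ with $0\le j\le d_k$ and $j\ne1$ are independent at $(q,\rho,\epsilon)\in P$.*

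*Proof.* Let $v=v_0+\dots+v_m\in\mathfrak b$, with $v_j\in\mathfrak g_j$ and $v_m\ne0$. Denote by a dot the derivative at $(q,\rho,\epsilon)$ in the direction
$$\dot q=0,\qquad \dot p=v_0,\qquad \dot\xi=v_1+\dots+v_m.$$
By (1), the number of functions is $\dim\mathfrak b$. So it suffices to show, for each such $v$, that some $\dot I_{kj}$ with $j\ne1$ is nonzero.

Conjugate by $D_z$. By (2), as $z\to0$,
$$D_zL(z)=\rho+\epsilon+O(z),\qquad
D_z\dot L(z)=v_0+\sum_{j=1}^m z^{-j-1}\bigl(v_j+O(z)\bigr).$$
Put $n=m+1$ if $m\ge1$, and $n=0$ if $m=0$. Differentiating (3) and using the invariance of $I_k$ gives
$$z^n\sum_j\dot I_{kj}\,u_j(z)
=(dI_k)_{D_zL(z)}\bigl(z^nD_z\dot L(z)\bigr)
\;\longrightarrow\;(dI_k)_{\rho+\epsilon}(v_m).$$
By Lemma 1, this limit is nonzero for some $k$. For that $k$, (4) shows that the largest $j$ with $\dot I_{kj}\ne0$ is $n$. Since $n\ne1$, we are done. ∎

Let $P^\circ\subset P$ be the set where $\xi$ is regular and the differentials in Proposition 2 are independent. It is the complement of a proper analytic subset, so it is open and dense.

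**Corollary 3.** *On every leaf that meets $P^\circ$, the functions (5) are independent on a dense open subset.*

*Proof.* At a point of $P^\circ$, the tangent space of the leaf has codimension $N$. It is annihilated by the $N$ independent forms $dI_{k,d_k}$, so it is their common kernel. The remaining differentials therefore stay independent on it. A leaf is a connected complex manifold, so independence at one point gives independence on a dense open subset. ∎

Together with involution, this already proves Liouville integrability on every leaf through the dense open set $P^\circ$.

## 4. Every regular orbit

Let $\chi=(I_1,\dots,I_N):\mathfrak g\to\mathbb C^N$. This section uses two standard facts about a fibre of $\chi$ [K1; CG, Chapters 3 and 6]. It contains exactly one regular orbit, and it equals $G\cdot(x+\mathfrak n)$ for some $x\in\mathfrak h$.

Fix a regular orbit $\mathcal O$.

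**Lemma 4.** *$\Sigma_{\mathcal O}$ meets $P^\circ$.*

*Proof.* By Proposition 2, $\chi|_S$ is a submersion at $\epsilon$. Also $\chi(t\mathcal O)\to0=\chi(\epsilon)$ as $t\to0$. Fix $q\in U$. For small $t\ne0$ there is therefore $\xi\in S$ near $\epsilon$ with $\chi(\xi)=\chi(t\mathcal O)$ and $(q,\rho,\xi)\in P^\circ$. Since $\xi$ is regular, $\xi\in t\mathcal O$.

The map $(q,p,\xi)\mapsto(q,t^{-1}p,t^{-1}D_t\xi)$ is a biholomorphism of $P$. It replaces $L(z)$ by $t^{-1}D_tL(z)$, so it multiplies $I_{kj}$ by $t^{-d_k}$. Hence it preserves $P^\circ$, and it carries our point into $\Sigma_{\mathcal O}$. ∎

**Lemma 5.** *$\Sigma_{\mathcal O}$ is connected.*

*Proof.* If $N=1$, then $I_1$ is a coordinate on the line $S$, so $\mathcal O\cap S$ is a point. Assume $N\ge2$. Write the fibre of $\chi$ containing $\mathcal O$ as $G\cdot(x+\mathfrak n)$, and set
$$V=\{(gB,\xi)\in G/B\times\mathfrak h^\perp:\ \xi\in g\cdot(x+\mathfrak n)\}.$$
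The Zariski open subset of $V$ where $\xi$ is regular and lies in $\mathcal U$ maps onto $(\mathcal O\cap\mathcal U\cap\mathfrak h^\perp)/H=\mathcal O\cap S$. So it suffices to show that $V$ is irreducible.

The variety $V$ is cut out by the $N$ equations $\xi^0=0$ in an affine-space bundle over $G/B$ of total dimension $2\nu$. Thus each of its components has dimension at least $2\nu-N$.

Let $Z_r=\{gB:\dim(\mathfrak h\cap g\cdot\mathfrak b)=r\}$. Since $\mathfrak n^\perp=\mathfrak b$, the equations on a fibre over $Z_r$ are affine linear of rank $N-r$. Over the open set $Z_0$, therefore, $V$ is an affine-space bundle and is irreducible. Over $Z_r$ it has dimension at most $\dim Z_r+\nu-N+r$. It remains to prove
$$\dim Z_r\le\nu-r-1\qquad(r\ge1), \tag{6}$$
because then no component of $V$ can lie over the complement of $Z_0$.

Cover $G/B$ by the Weyl translates of the big cell. In each chart, $H$ acts linearly on coordinates $y_\alpha$ indexed by a positive system of roots. The space $\mathfrak h\cap g\cdot\mathfrak b$ is the Lie algebra of the stabilizer of $gB$ in $H$. It is thus the common kernel of the roots with $y_\alpha\ne0$. At a point of $Z_r$, those roots span a space of dimension $N-r$.

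The simple roots and the highest root of this positive system are $N+1$ distinct roots. Any $N$ of them are independent, because the highest root involves every simple root. For $r\geq1$, a space of dimension $N-r$ therefore contains at most $N-r$ of them. So at least $r+1$ coordinates vanish at each point of $Z_r$ in the chart. This proves (6). ∎

Lemmas 4 and 5 and Corollary 3 prove every assertion of the Theorem except involution.

## 5. Involution

The $u_j$ are linearly independent, so each $I_{kj}$ is a constant linear combination of finitely many generic values $I_k(L(z))$. These values are $H$-invariant. It therefore suffices to prove the following result of [LX].

**Proposition 6.** *For generic $z,w$, the functions $F=I_k(L(z))$ and $K=I_l(L(w))$ satisfy $\{F,K\}=0$ wherever $\xi^0=0$.*

*Proof.* Let $a,b$ range over $\Delta\cup\{0\}$, and write $x^a$ for the component of $x\in\mathfrak g$ of weight $a$. Let $f'_\alpha$ be the derivative of $f_\alpha$ with respect to $\alpha(q)$. Put $X=\nabla I_k(L(z))$ and $Y=\nabla I_l(L(w))$. Then
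$$\nabla_pF=X^0,\qquad \nabla_qF=\sum_\alpha f'_\alpha(z)[\xi^\alpha,X^{-\alpha}],\qquad \nabla_\xi F=\sum_af_a(z)X^{-a},$$
and similarly for $K$.

Set $T_{ab}=(\xi,[X^{-a},Y^{-b}])$. Since $\xi^0=0$, this vanishes unless $a+b\in\Delta$. We obtain
$$\{F,K\}=\sum_{a+b\in\Delta}f_a(z)f_b(w)T_{ab}-\sum_\alpha\bigl(f'_\alpha(w)T_{0\alpha}+f'_\alpha(z)T_{\alpha0}\bigr). \tag{7}$$

Invariance gives $[L(z),X]=[L(w),Y]=0$. Hence
$$\begin{aligned}
0&=\sum_bf_b(w-z)\bigl(L(z),[X,Y^{-b}]\bigr)+\sum_af_a(z-w)\bigl(L(w),[X^{-a},Y]\bigr)\\
&=\sum_{a+b\in\Delta}\bigl(f_{a+b}(z)f_b(w-z)+f_{a+b}(w)f_a(z-w)\bigr)T_{ab}.
\end{aligned}$$
The terms containing $p$ cancel because $f_{-a}(-z)=-f_a(z)$. Subtract this from (7), and for $a+b\in\Delta$ put
$$E_{ab}=f_a(z)f_b(w)-f_{a+b}(z)f_b(w-z)-f_{a+b}(w)f_a(z-w).$$
The proposition then follows from the addition formulas
$$E_{\alpha\beta}=0\quad(\alpha,\beta,\alpha+\beta\in\Delta),\qquad E_{0\alpha}=f'_\alpha(w),\qquad E_{\alpha0}=f'_\alpha(z).$$
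The third is the second with $z$ and $w$ exchanged. We check the first two.

*Rational and trigonometric cases.* Put $\kappa=0$ and $\kappa=1$ respectively. Then
$$f_0(x)f_0(y)+f_0(y)f_0(t)+f_0(t)f_0(x)=\kappa\qquad\text{if }x+y+t=0. \tag{8}$$
With $\psi_0=0$, expanding $E_{ab}$ and using (8) gives
$$E_{ab}=\psi_a\psi_b-\psi_{a+b}(\psi_a+\psi_b)-\kappa.$$
In particular, $E_{0\alpha}=-\psi_\alpha^2-\kappa=f'_\alpha$. With $\gamma=-\alpha-\beta$, we also get
$$E_{\alpha\beta}=\psi_\alpha\psi_\beta+\psi_\beta\psi_\gamma+\psi_\gamma\psi_\alpha-\kappa.$$
If all three roots lie in $\Delta'$, this vanishes by (8). Otherwise at least two lie outside $\Delta'$, because $\Delta'$ is closed. In the rational case, two of the $\psi$'s are then zero. In the trigonometric case, two of the roots outside $\Delta'$ have opposite signs, so their $\psi$'s are $i$ and $-i$. Either way $E_{\alpha\beta}=0$.

*Elliptic case.* Put $s=\alpha(q)$ and regard $E_{ab}$ as a function of $z$. Its possible poles are simple and lie at $z=0$ and $z=w$ modulo the lattice. At both points the residues cancel.

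The quotient $E_{\alpha\beta}/f_\alpha(z)$ is elliptic, with at most one simple pole per period cell, at $z=-s$. So it is constant. It vanishes at $z=0$, and hence $E_{\alpha\beta}=0$.

Finally,
$$E_{0\alpha}=f_\alpha(w)\bigl(\zeta(z)-\zeta(z-w)\bigr)-f_\alpha(z)f_\alpha(w-z)$$
is elliptic without poles, so it is constant. Its value at $z=-s$ is $f_\alpha(w)\bigl(\zeta(s+w)-\zeta(s)\bigr)=f'_\alpha(w)$. ∎

This completes the proof of the Theorem.
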